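\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\one{\mathbf 1}
\newcommand\hmu{\widehat\mu}
\newcommand\hXi{\widehat\Xi}
\newcommand\eps{\varepsilon}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\renewcommand\Re{\operatorname{Re}}

\title[Exact Gaussian representation of branching processes]
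{Fluctuations in Crump--Mode--Jagers processes: an exact Gaussian representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z_t$ be the size of a supercritical Crump--Mode--Jagers process whose birth intensity is lattice or absolutely continuous. The roots of the characteristic equation with real part above half the Malthusian parameter produce a random exponential polynomial $H$, and the fluctuations around $H$ are known to be asymptotically mixed normal.

We show, assuming $2+\eps$ moments and an aperiodicity condition, that this approximation can be made exact. There is an explicit process $Y$, Gaussian given $H$, such that almost surely $Z_t=\lfloor Y_t\rfloor$ at all sufficiently late observation times. Equivalently, the whole infinite future is approximated in total variation. The result is the same in all three regimes of fluctuations, and the gaps between observations may shrink at any subexponential rate.

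If the ages at childbirth have finite Fisher information, we obtain an exact representation of the complete path in continuous time, including every late birth time. This is a counterpart, for general branching processes, of Kendall's representation of the Yule process.
\end{abstract}

\maketitle

\section{Introduction}

Let a population descend from one ancestor, born at time 0, as a Crump--Mode--Jagers branching process \cite{Jagers}. Thus the individuals $x$ have independent lives $(\Xi_x,\chi_x)$, all distributed as $(\Xi,\chi)$. The point process $\Xi=\sum_{i=1}^N\delta_{\xi_i}$ on $(0,\infty)$, with $N\le\infty$, lists the ages at which the children are born, and $\chi(t)$ is an integer score at age $t$. If $\tau_x$ is the birth time of $x$, we count the population by
\[
Z_t:=\sum_x\chi_x(t-\tau_x).
\]
This may be the number of births up to time $t$, or the number of individuals alive at that time.

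In the supercritical case $Z_t$ grows like a constant times $We^{\alpha t}$, where $\alpha$ is the Malthusian parameter and $W$ is a martingale limit \cite{Nerman}. Janson \cite{Janson} showed, for lattice processes, that the fluctuations fall into three regimes, according to the position of the roots of the characteristic equation relative to the line $\Re s=\alpha/2$. Iksanov, Kolesko and Meiners \cite{IKM} included the non-lattice case. They proved that $Z_t$ is asymptotically mixed normal once a random exponential polynomial has been subtracted. For several types, see \cite{KSH,KKM}.

These theorems give weak limits of rescaled counts. They do not apply to events that involve infinitely many times, or that are sensitive to a single individual. For the Yule process, all such events are covered by Kendall's theorem \cite{Kendall}: given $W$, the births form a Poisson process. We look for a description of the same strength for general branching processes, where there is no Markov property and no explicit formula.

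Our first result (Theorem \ref{T1}) is that the process can be coupled with a Gaussian process $G$ so that, almost surely on survival,
\[
Z_t=\bigl\lfloor H(t)+h_0(t)+\sqrt W\,G(t)\bigr\rfloor
\]
at all late observation times. Here $H$ is the random exponential polynomial, $h_0$ is deterministic and vanishes outside the boundary regime, and $G$ is independent of $H$. There is no error term. Our second result (Theorem \ref{T2}) fills in the exact birth times between the observations. So every asymptotic question about the path becomes a question about an explicit model, and the branching mechanism enters only through its first two moments and the law of $H$.

The closest earlier results at this level of precision concern Galton--Watson processes. Lootgieter \cite{Lootgieter} determined their tail $\sigma$-field. Lockhart \cite{Lockhart} compared two of them in total variation, to show that little beyond the offspring mean and variance can be estimated; see \cite{BHK} for controlled processes. These arguments use the Markov property of the observed sequence. Inference from fluctuations in Bellman--Harris processes is studied in \cite{Olaye}, and densities of single complex martingale limits in \cite{DM}. The threshold $\alpha/2$ in Corollary \ref{C1} is analogous to the threshold for census reconstruction on trees \cite{MP}.

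Several tools are borrowed. The martingale decomposition in Section \ref{Sprel} is that of \cite{Janson,IKM}, and coupling block by block goes back to \cite{BP}. Extracting coin tosses from an integer variable is the method of \cite{McDonald}, and passing from a weak metric to total variation by smoothing is as in \cite{RR}. Binning a point process and rounding Gaussian variables are familiar from \cite{BCLZ}. The estimate \eqref{entropy} is related to the bounds for permutation mixtures in \cite{HNW}. The two main new steps make $G$ exactly independent of $H$ (Section \ref{Strend}) and show that the exact birth times carry no further information (Section \ref{SpfT2}).

\begin{rem}
We assume slightly more than the second moments used in \cite{Janson,IKM}, and we need an aperiodicity condition. Singular non-lattice intensities and several types are not treated. Theorem \ref{T2} excludes densities with jumps; we do not know its optimal smoothness assumption.
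\end{rem}

\section{Assumptions and main results}\label{Smain}

Let $\mu:=\E\Xi$, $\hXi(s):=\int e^{-st}\,\Xi(dt)$ and $\hmu:=\E\hXi$. The characteristic $\chi$ is c\`adl\`ag, takes values in $\{0,1,\dots\}$, and vanishes on $(-\infty,0)$. The following three assumptions are in force throughout.
\begin{itemize}
\item[(A1)] Either $\mu$ is concentrated on $\Z$ but on no $d\Z$ with $d>1$ (the \emph{lattice case}), or $\mu$ is absolutely continuous (the \emph{continuous case}).
\end{itemize}
We put $\TT:=\Z$ or $\TT:=\R$, respectively. All times belong to $\TT$, and in the lattice case an integral over time denotes a sum.
\begin{itemize}
\item[(A2)] $\hmu(\alpha)=1$ for some $\alpha>0$, and $\int e^{-\alpha t}\E\chi(t)\,dt>0$.
\item[(A3)] For some $\theta\in(0,\alpha/2)$ and $p\in(2,3]$, we have $\E\hXi(\theta)^p<\infty$ and $\|\chi(t)\|_p\le Ce^{\theta t}$.
\end{itemize}
Write $m:=e^\alpha$, $\beta:=-\hmu'(\alpha)$ and $a:=\beta^{-1}\int e^{-\alpha t}\E\chi(t)\,dt$.

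For an integer $L\ge1$, let $\cC_L$ be the set of individuals born at or after time $L$ to a parent born before $L$; let $\cC_0$ consist of the ancestor. Put
\[
\Xi^L:=\sum_{x\in\cC_L}\delta_{\tau_x},\qquad \chi^L(t):=\sum_{\tau_x<L}\chi_x(t-\tau_x).
\]
Our aperiodicity condition says that the count can be changed by one unit for a short while, with no later effect. It is verified in Examples \ref{Elat} and \ref{Econt}.
\begin{itemize}
\item[(A4)] For some $L$ there are a coupling of two copies $(\Xi^L,\chi^L)$ and $(\tilde\Xi^L,\tilde\chi^L)$ and an event $\cE$ with the following properties. On $\cE$, we have $\Xi^L=\tilde\Xi^L$ and $\chi^L-\tilde\chi^L=\one_{[\sigma,\sigma')}$ on $\TT$, for some random times $0\le\sigma<\sigma'\le L$. Moreover, for some $c>0$,
\begin{equation}\label{A4}
\E\bigl[\sigma'-\sigma;\ \cE\cap\{\sigma'-\sigma\le\eps\}\bigr]\ge c\eps^2,\qquad \eps\in(0,1]\cap\TT .
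\end{equation}
\end{itemize}

By analyticity and the Riemann--Lebesgue lemma, $\hmu(s)=1$ has finitely many roots in any half-plane $\Re s\ge\theta_1>\theta$. (In the lattice case we count roots modulo $2\pi i$.) Call a root \emph{large} if $\Re s>\alpha/2$ and \emph{critical} if $\Re s=\alpha/2$, and let $\Lambda$ be the set of all such roots. The root $\alpha$ is simple, and it is the only one with $\Re s\ge\alpha$. We increase $\theta$ so that no root has $\theta\le\Re s<\alpha/2$. Define the real exponential polynomials
\[
u(t):=\sum_{\lambda\in\Lambda}\operatorname*{Res}_{s=\lambda}\frac{e^{st}}{1-\hmu(s)},\qquad h:=u*\E\chi=h_++h_0,
\]
where $h_+$ comes from the large roots and $h_0$ from the critical ones. The \emph{trend} is the random exponential polynomial
\begin{equation}\label{H}
H:=h_++\sum_x\bigl((\Xi_x-\mu)*h_+\bigr)(\cdot-\tau_x).
\end{equation}
If the large roots are simple, the coefficients of $H$ are constant multiples of the martingale limits $\lim_j\sum_{x\in\cC_j}e^{-\lambda\tau_x}$. The leading term is $aWe^{\alpha t}$, where $W$ is the limit of Nerman's martingale $W_j:=\sum_{x\in\cC_j}e^{-\alpha\tau_x}$. This martingale is bounded in $L^2$, and $\{W>0\}$ coincides a.s.\ with the survival event $\cS$.

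Let $M(t):=\E Z_t$, and define
\[
\psi:=\chi-\E\chi+(\Xi-\mu)*M,\qquad \bar\psi:=\psi-(\Xi-\mu)*h_+ .
\]
Let $G$ be a centred Gaussian process with
\begin{equation}\label{G}
\Cov\bigl(G(t),G(t')\bigr)=\frac1\beta\int_{[0,\infty)}e^{\alpha s}\,\E\bigl[\bar\psi(t-s)\bar\psi(t'-s)\bigr]\,ds .
\end{equation}
Our model is
\begin{equation}\label{Y}
Y_t:=H(t)+h_0(t)+\sqrt W\,G(t),\qquad\text{with $G$ independent of $H$.}
\end{equation}

Consider observation times $0\le t_1<t_2<\dots\to\infty$, and let $g_i:=\min(1,t_i-t_{i-1},t_{i+1}-t_i)$, with $t_0:=-1$. We call the times \emph{admissible} if $\log g_i=o(t_i)$. The integers are admissible.

\begin{thm}\label{T1}
Assume \textup{(A1)--(A4)}, let $(t_i)$ be admissible, and condition on survival. On an extension of the probability space there is a copy of $(G(t_i))_i$, independent of $H$, such that almost surely
\[
Z_{t_i}=\lfloor Y_{t_i}\rfloor\qquad\text{for all sufficiently large }i.
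\]
In particular, the total variation distance between $\bigl(H,(Z_{t_i})_{i\ge n}\bigr)$ and $\bigl(H,(\lfloor Y_{t_i}\rfloor)_{i\ge n}\bigr)$ tends to $0$ as $n\to\infty$.
\end{thm}

To describe the complete path we need smooth ages at childbirth.
\begin{itemize}
\item[(B)] $\chi=\one_{[0,\infty)}$ and $N<\infty$ a.s. Given $N=k\ge1$, the ages $\xi_1,\dots,\xi_k$, listed in random order, have a density $p_k$ with $\sqrt{p_k}$ in the Sobolev space $H^1(\R^k)$. The score $S:=\sum_{i\le N}|\partial_i\log p_N(\xi_1,\dots,\xi_N)|$ satisfies $\E[N^2(1+S^2)]<\infty$.
\end{itemize}
Divide each interval $[j,j+1)$ into $2^{\lceil\sqrt j\rceil}$ equal \emph{cells}; their endpoints $t_i$ are admissible. Define a process $Z^\sharp$ by $Z^\sharp_{t_i}:=\lfloor Y_{t_i}\rfloor$ and the following rule: given $H$ and $G$, it increases by unit jumps, placed independently in each cell with density proportional to $H'$. If $W>0$, this rule makes sense in all but finitely many cells; in the others we keep $Z^\sharp$ constant.

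\begin{thm}\label{T2}
Assume \textup{(A1)--(A3)} and \textup{(B)}, and condition on survival. Then $Z$ and $Z^\sharp$ can be coupled, with the same $H$, so that almost surely
\[
Z_t=Z^\sharp_t\qquad\text{for all sufficiently large real }t.
\]
\end{thm}

The three regimes of \cite{Janson} appear as properties of the ingredients.
\begin{itemize}
\item If $\Lambda=\{\alpha\}$, then $H(t)=aWe^{\alpha t}$ and $G(t)$ is of order $e^{\alpha t/2}$.
\item Critical roots may increase the variance of $G(t)$ by a power of $t$.
\item Further large roots add oscillating terms to $H$. Beneath these, the Gaussian description is unchanged.
\end{itemize}

\begin{rem}\label{Rstat}
If there is no critical root, then $h_0=0$, and both theorems hold with $G(t)$ replaced by $e^{\alpha t/2}G_*(t)$. Here $G_*$ is stationary, with spectral density (relative to $d\omega/2\pi$)
\[
f(\omega)=\frac1\beta\,\E\Bigl|\widehat\chi(s)-\E\widehat\chi(s)+\frac{(\hXi(s)-\hmu(s))\,\E\widehat\chi(s)}{1-\hmu(s)}\Bigr|^2,\qquad s=\frac\alpha2+i\omega,
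\]
where $\widehat\chi(s):=\int e^{-st}\chi(t)\,dt$. For the number of births in the lattice case, $f/a$ is the density in the variance formula of \cite[Theorem 2.1]{Janson}.
\end{rem}

The theorems identify everything that the population remembers. In particular, critical roots leave no trace.

\begin{cor}\label{C1}
Condition on survival. Under \textup{(A1)--(A4)}, the tail $\sigma$-field of $(Z_n)_{n\ge0}$ is generated by $(H(n))_{n\ge0}$, up to null sets. Under the assumptions of Theorem \ref{T2}, the $\sigma$-field $\bigcap_t\sigma(Z_s:s\ge t)$ is generated by $H$, up to null sets. In both cases the law of $H$ is absolutely continuous on the affine hull of its support.
\end{cor}

\begin{cor}\label{C2}
Take two processes that satisfy the assumptions of Theorem \ref{T2}, and condition both on survival. Suppose either that their reproduction processes have the same first and second moment measures, or that they have no critical roots and the same $\alpha$ and $f/a$. Then the total variation distance between their paths on $[t,\infty)$ converges, as $t\to\infty$, to the total variation distance between their trends.
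\end{cor}

\begin{ex}[The lattice case]\label{Elat}
Let $\chi=\one_{[0,\infty)}$ and $N<\infty$ a.s., and call the possible values of $\sum_iz^{\xi_i}$ \emph{patterns}. Then (A4) holds if some $z^k(1-z)$ lies in the ideal of $\Z[z]$ generated by the differences of patterns. For instance, it is enough that two patterns differ by one child.

To see this, choose patterns $q_0,\dots,q_r$ and $v_1,\dots,v_r\in\Z[z]$ with $\sum_{i\ge1}v_i(q_i-q_0)=z^k(1-z)(1-q_0)$. Put $v_0:=z^k(1-z)-\sum_{i\ge1}v_i$. Then
\begin{equation}\label{pattern}
\sum_{i\ge0}v_i=z^k(1-z)=\sum_{i\ge0}v_iq_i .
\end{equation}
On survival, the number of births at time $n$ tends to infinity. So for large $n$ and $L$ there is a history up to time $L$, of positive probability, in which every $q_i$ is used by many individuals born at each of the times $n,\dots,n+\max_i\deg v_i$. Change the number born at time $n+l$ with pattern $q_i$ by the coefficient of $z^l$ in $v_i$. By \eqref{pattern}, the number of individuals and the number of children due change by the same amount at every time. Hence we obtain another possible history, with the same $\Xi^L$, in which one birth has moved from time $n+k+1$ to time $n+k$. The independent coupling now gives (A4).
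\end{ex}

\begin{ex}[The continuous case]\label{Econt}
Let $\chi=\one_{[0,\infty)}$, and suppose that, for some $k\ge1$, the law of the ages on $\{N=k\}$ has a non-zero absolutely continuous part. When the lives of the ancestor and its first child both come from this part, resample the birth time of that child, conditionally on all other birth times. The conditional law has a density, so the old and new times differ by an amount in $(\eps/2,\eps]$ with probability at least $c\eps$, for small $\eps$. This gives (A4) for large $L$. In particular, (B) implies (A4).

The same argument applies to the number alive in a Bellman--Harris process with a lifetime density and $\PP(N=2)>0$. There one resamples the time of the first division.

If the ages are i.i.d.\ and independent of $N$, then (A3) and (B) hold when $\E N^4<\infty$ and the age density has finite Fisher information. This covers lognormal densities and gamma densities of shape greater than 2, and thus the division times in common models of cell growth. For the number of births,
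\[
\frac{f(\omega)}a=\alpha\,\frac{1+\kappa|\hmu(s)|^2}{|s(1-\hmu(s))|^2},\qquad \kappa:=\frac{\Var N-\E N}{(\E N)^2}.
\]
\end{ex}

\begin{ex}[Arithmetic obstructions]
Some condition like (A4) is needed: if all litters are even, then the number of births is always odd. There are also less obvious obstructions. Let $r:=\pi/4$. The sums $\sum_{k\ge1}c_k(-r)^k$ with $c_k\in\{0,1\}$ fill an interval containing $-1$. So there is a power series $c(z)=z+\cdots$ with coefficients in $\{0,1\}$ and $c(-r)=0$. Let $\sum_iz^{\xi_i}$ equal $z+c(z)$ with a small probability, and $z$ otherwise. Then (A1)--(A3) hold, $r<1/m$, and the numbers $B_n$ of births at time $n$ satisfy $\sum_nB_n(-r)^n=1/(1+r)$ a.s. Since $r$ is transcendental, $(B_n)_{n\ge k}$ determines the entire sequence, for every $k$.
\end{ex}

\subsection{More notation}
Constants $C,c,\delta>0$ may change from one occurrence to the next. In almost sure statements, the constants implied by $O(\cdot)$ may be random. A sequence of vectors $(y_j)$ is \emph{exponentially small} if $\|y_j\|=O(e^{-\delta j})$ for some $\delta>0$. A real sequence $(x_i)$, indexed by the observation times, is \emph{negligible} if $x_i=O(e^{(\alpha/2-\delta)t_i})$ for some $\delta>0$. Note that $\sum_{t_i\in[j,j+1)}g_i\le2$, so there are $e^{o(t)}$ observation times up to time $t$.

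\section{Preliminaries}\label{Sprel}

Let $U:=\sum_{k\ge0}\mu^{*k}$ be the intensity measure of the birth times, so that $M=U*\E\chi$. The definition of $u$ gives $\mu*u=u$, and likewise $\mu*h_+=h_+$ and $\mu*h_0=h_0$. The following form of the renewal expansion is classical.

\begin{lem}\label{Lren}
If $\varphi$ is measurable, vanishes on $(-\infty,0)$, and satisfies $|\varphi(t)|\le e^{\theta t}$, then $|U*\varphi(t)-u*\varphi(t)|\le Ce^{\theta t}$ for all $t\in\TT$.
\end{lem}

\begin{proof}
We claim that $U(dt)=u(t)\one_{\{t\ge0\}}\,dt+R(dt)$ with $\int e^{-\theta t}|R|(dt)<\infty$. In the lattice case, subtract the principal parts from the generating function of $U$; the rest is analytic in a disc of radius greater than $e^{-\theta}$.

In the continuous case, let $\mathcal A$ be the algebra of Laplace transforms of measures $c\delta_0+\varphi_1(t)\,dt$ on $[0,\infty)$ with $\int e^{-\theta t}|\varphi_1|<\infty$. If $\widehat\nu\in\mathcal A$ and $\Re\lambda>\theta$, then $(\widehat\nu(s)-\widehat\nu(\lambda))/(s-\lambda)\in\mathcal A$, since it is the transform of $-\int_{(t,\infty)}e^{\lambda(t-r)}\nu(dr)$. Hence $(1-\hmu(s))\prod_{\lambda}\frac{s-\theta+1}{s-\lambda}\in\mathcal A$, where the product is over $\Lambda$ with multiplicities. This function has no zero in $\Re s\ge\theta$ and tends to 1 at infinity. By the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}, its reciprocal belongs to $\mathcal A$. Repeating the division, we see that $1/(1-\hmu)$ minus its principal parts belongs to $\mathcal A$. This proves the claim.

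Finally, $|R*\varphi(t)|\le Ce^{\theta t}$, and $\int_{r>t}|u(t-r)|e^{\theta r}\,dr\le Ce^{\theta t}$.
\end{proof}

In particular, $U([j,j+1))\le Cm^j$ and $M-h=O(e^{\theta t})$. Let $\cF_j$ be generated by the lives of the individuals born before time $j$. Given $\cF_j$, the members of $\cC_j$ start independent copies of the process.

We shall often use the following orthogonality. Suppose that $\varphi_x$ is a square integrable function of the lives of $x$ and its ancestors, with mean zero given the lives of the ancestors. Then the $\varphi_x$ are orthogonal. Thus, for a centred characteristic $\varphi$,
\begin{equation}\label{orth}
\E\Bigl(\sum_x\varphi_x(t-\tau_x)\Bigr)^2=\int\E\varphi(t-s)^2\,U(ds).
\end{equation}

Choose $\alpha_1>\alpha/2$ below the real parts of all large roots. The coefficients of the term of $x$ in \eqref{H} are at most $Ce^{-\alpha_1\tau_x}(1+\hXi_x(\theta))$, and $\int e^{-2\alpha_1s}U(ds)<\infty$. So the series converges in $L^2$, and a.s.\ when summed over $\tau_x<j$, $j\to\infty$. These partial sums telescope to $\sum_{x\in\cC_j}h_+(\cdot-\tau_x)$. Since $\psi=\chi+\Xi*M-M$, another telescoping gives
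\begin{equation}\label{dec}
Z_t=M(t)+\sum_{\tau_x\le t}\psi_x(t-\tau_x).
\end{equation}

For a real characteristic $\varphi$, define $Z^\varphi$, $H^\varphi$ and $a^\varphi$ by using $\varphi$ in place of $\chi$.

\begin{lem}\label{LL2}
There is $\alpha_2<\alpha$ such that, uniformly in $t\ge0$ and in all jointly measurable characteristics $\varphi$ that vanish on $(-\infty,0)$ and satisfy $\|\varphi(t)\|_2\le e^{\theta t}$,
\[
\|Z_t^\varphi-H^\varphi(t)\|_2\le C(1+t)^Ce^{\alpha t/2},\qquad
\|Z_t^\varphi-a^\varphi We^{\alpha t}\|_2\le Ce^{\alpha_2t}.
\]
\end{lem}

\begin{proof}
Form $M$, $h_+$ and $\bar\psi$ from $\varphi$. By \eqref{H} and \eqref{dec},
\[
Z_t^\varphi-H^\varphi(t)=(M-h_+)(t)+\sum_x\bar\psi_x(t-\tau_x).
\]
By Lemma \ref{Lren} and (A3), both $|(M-h_+)(t)|$ and $\|\bar\psi(t)\|_2$ are at most $C(1+t)^Ce^{\alpha t/2}$ for $t\ge0$, and at most $Ce^{\alpha_1t}$ for $t<0$. The first bound follows by \eqref{orth}. The second follows because the coefficients of $H^\varphi$ are bounded in $L^2$, and all its exponents other than $\alpha$ have real part less than $\alpha$.
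\end{proof}

\begin{lem}\label{Lblock}
Let $R_x\ge0$ be a function of $\tau_x$ and the life of $x$, with $\E(R_x^p\mid\tau_x)\le1$. Then $\|\sum_{\tau_x<L}R_x\|_p\le C_L$.
\end{lem}

\begin{proof}
Choose $s$ so large that $\|\hXi(s)\|_p<1$. By the conditional Minkowski inequality and induction, the sum of $e^{-s\tau_x}R_x$ over generation $n$ has $L^p$ norm at most $\|\hXi(s)\|_p^n$. Sum over $n$ and multiply by $e^{sL}$.
\end{proof}

\section{A first Gaussian approximation}\label{Sgauss}

Fix admissible times $(t_i)$. Let $\cP$ be the smallest real linear space of functions on $\TT$ that is invariant under shifts and contains $(\Xi-\mu)*h$ a.s. It is a finite-dimensional space of exponential polynomials, and we give it a Euclidean norm. It splits according to the roots. We write $\cP=\cP_+\oplus\cP_0$ and $v=v^++v^0$ for the parts coming from large and critical roots. The operator
\[
(Tv)(t):=m^{1/2}v(t-1)
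\]
is invertible. Its eigenvalues have modulus less than 1 on $\cP_+$, and equal to 1 on $\cP_0$.

For $s\in[0,1)\cap\TT$, define $\eta^s:=(\pi^s,\rho^s)$ by
\[
\pi^s:=\bigl((\Xi-\mu)*h\bigr)(\cdot-s)\in\cP,\qquad \rho^s(t):=\psi(t-s)-\pi^s(t),\quad t\ge0.
\]
Since $\psi-(\Xi-\mu)*h=\chi+\Xi*(M-h)-(M-h)$, we have $\|\rho^s(t)\|_p\le Ce^{\theta t}$. Fix $\theta'\in(\theta,\alpha/2)$. Let $\cH_j$ be the Hilbert space of pairs $y=(y^\pi,y^\rho)$, with $y^\pi\in\cP$ and $y^\rho$ defined at the points $t_i-j\ge0$, and with
\[
\|y\|^2:=\|y^\pi\|^2+\sum_{t_i\ge j}g_ie^{-2\theta'(t_i-j)}y^\rho(t_i-j)^2 .
\]
Then $\eta^s$ is a centred element of $\cH_j$, and $\E\|\eta^s\|^p\le C$ uniformly in $s$ and $j$. Put
\[
D_j=(\pi_j,\rho_j):=m^{-j/2}\sum_{\tau_x\in[j,j+1)}\eta_x^{\tau_x-j},\qquad X_n:=\sum_{j<n}T^j\pi_j .
\]
Then $H=h_++X^+_\infty$, where $X_\infty^+:=\lim X_n^+$. By \eqref{dec}, for $t=t_i$ and $n=\lfloor t\rfloor+1$,
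\begin{equation}\label{ZX}
Z_t=M(t)+X_n(t)+\sum_{j<n}m^{j/2}\rho_j(t-j).
\end{equation}
Let $\Gamma_j$ be the covariance operator $\beta^{-1}\int_{[0,1)}e^{\alpha s}\Cov(\eta^s)\,ds$ on $\cH_j$.

\begin{lem}\label{Lcouple}
On an extension of the probability space there are a filtration $\cG_j\supseteq\cF_j$ and vectors $\gamma_j\sim N(0,\Gamma_j)$ such that $\gamma_j$ is $\cG_{j+1}$-measurable and independent of $\cG_j$, and $D_j-\sqrt{W_j}\,\gamma_j$ is a.s.\ exponentially small.
\end{lem}

\begin{proof}
Let $d_1$ be the $L^1$ Wasserstein distance. It suffices to prove that
\begin{equation}\label{wass}
\E\,d_1\bigl(\operatorname{Law}(D_j\mid\cF_j),\,N(0,W_j\Gamma_j)\bigr)\le Ce^{-\delta j}.
\end{equation}
Indeed, optimal couplings can be chosen measurably \cite[Corollary 5.22]{Villani}. We realize them with one new uniform variable for each $j$, add these variables to the filtration, and apply the Borel--Cantelli lemma.

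The coordinates with $t_i\ge2j$ have total second moment $O(e^{-2(\theta'-\theta)j})$ under both laws, after taking expectations. We may therefore discard them. This leaves a space of dimension $d=e^{o(j)}$.

Group the individuals in $D_j$ by their ancestor in $\cC_j$. Given $\cF_j$, this writes $m^{j/2}D_j$ as a sum of $B$ independent centred vectors, where $\E B\le Cm^j$. Their $p$th moments are bounded, by Lemma \ref{Lblock}. Let $\Sigma$ be the conditional covariance of $D_j$. Convolve a 1-Lipschitz test function with $N(0,\eps^2I)$. This changes it by at most $\eps\sqrt d$, and makes its second derivative H\"older continuous with exponent $p-2$ and constant $C\eps^{1-p}$. Replacing the summands one at a time by Gaussian vectors, we obtain
\[
d_1\bigl(\operatorname{Law}(D_j\mid\cF_j),N(0,\Sigma)\bigr)\le2\eps\sqrt d+C\eps^{1-p}Bm^{-jp/2}.
\]
With $\eps^p=m^{j(1-p/2)}$, the expectation of the right side is exponentially small.

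Finally, fix two orthonormal coordinates, and let $\kappa(s)$ be their covariance under $\eta^s$. By orthogonality, the corresponding entry of $\Sigma$ is $m^{-j}\E(Z^\varphi_{j+1}\mid\cF_j)$, where $\varphi(t):=\kappa(1-t)\one_{(0,1]}(t)$. By Lemma \ref{LL2} and $\E(W\mid\cF_j)=W_j$, it differs from the entry of $W_j\Gamma_j$ by $O(e^{-\delta j})$ in $L^2$, uniformly in the coordinates. Since
\[
d_1\bigl(N(0,\Sigma),N(0,\Sigma')\bigr)\le\|\Sigma^{1/2}-\Sigma'^{1/2}\|_{\mathrm{HS}}\le\sqrt d\,\|\Sigma-\Sigma'\|_{\mathrm{op}}^{1/2},
\]
we get \eqref{wass}.
\end{proof}

\section{Separating the trend from the noise}\label{Strend}

The trend depends on all the innovations $D_j$, so it is not independent of the $\gamma_j$. We shall see that this dependence is invisible to any property that ignores negligible sequences. Assumption (A4) is not used in this section.

The vectors $\gamma_j^\pi$ are i.i.d. Their support is a linear space $\cL\subseteq\cP$. By continuity in $s$, it contains every $\pi^s$ a.s. Hence the definition of $\cP$ gives an integer $K$ with
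\begin{equation}\label{span}
\cP=\cL+T\cL+\dots+T^{K-1}\cL .
\end{equation}
For $b\in\cL$, put $\iota_jb:=\E(\gamma_j\mid\gamma_j^\pi=b)$. This is linear in $b$, and $\|\iota_jb\|\le C\|b\|$. Adding $\iota_jb$ to $\gamma_j$ is a Cameron--Martin shift of norm at most $C\|b\|$.

At the observation times, define
\begin{equation}\label{Gk}
G^k(t):=\sum_{k\le j\le t}m^{j/2}(\gamma_j^\pi+\gamma_j^\rho)(t-j)-\sum_{j\ge k}\bigl(T^j(\gamma_j^\pi)^+\bigr)(t).
\end{equation}
By the definition of $\Gamma_j$, the process $G^0$ has covariance \eqref{G}. Moreover,
\begin{equation}\label{Pk}
G^0=P_k+G^k+\text{negligible},\qquad P_k:=\sum_{j<k}T^j(\gamma_j^\pi)^0\in\cP_0 .
\end{equation}

\begin{lem}\label{L01}
Let $F$ be a bounded measurable function of a real sequence, unchanged when a negligible sequence is added. There is a constant $c$ such that $F(v+G^k)=c$ a.s., for every $v\in\cP_0$ and $k\ge0$.
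\end{lem}

\begin{proof}
Fix $k$. For $v\in\cP_0$, let $\|v\|_*$ be the infimum of $(\sum\|b_j\|^2)^{1/2}$ over all finite representations $v=\sum_{j\ge k}T^jb_j^0$ with $b_j\in\cL$. By \eqref{span}, this is a finite seminorm. We claim that it vanishes. Otherwise it dominates a non-zero linear functional $\phi$. The functionals $b\mapsto\phi(T^jb^0)$ on $\cL$ then have square summable norms, so $\phi\circ T^j\to0$ on $\cP_0$ by \eqref{span}. This is impossible, because the eigenvalues of $T$ on $\cP_0$ have modulus 1.

Shifting each $\gamma_j$ by $\iota_jb_j$ changes $G^k$ by $v$ plus a negligible sequence, and we have just seen that the shift can have arbitrarily small norm. For a bounded function on a Gaussian space, translation in Cameron--Martin directions is continuous in $L^1$. Hence $F(v+G^k)=F(G^k)$ a.s.

Since $P_k$ is independent of $G^k$, \eqref{Pk} now gives $F(G^0)=F(G^k)$ a.s.\ for all $k$. Kolmogorov's zero--one law completes the proof.
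\end{proof}

Below, $Z$ and $Y$ denote the sequences $(Z_{t_i})_i$ and $(Y_{t_i})_i$.

\begin{prop}\label{Pcoarse}
Given survival, $H$ has a density on $h_++\cP_+$. Let $F(y,x)$ be a bounded measurable function of a trend $y$ and a real sequence $x$, unchanged when a negligible sequence is added to $x$. Then there is a function $c$ such that, a.s.\ on survival, $F(H,Z)=c(H)$ and $F(H,Y)=c(H)$.
\end{prop}

\begin{proof}
All estimates below hold a.s.\ on $\cS$.

\emph{Step 1: removing the random variance.}
Let $h_\alpha(t):=ae^{\alpha t}$. Write $v=w(v)h_\alpha+v^\circ$, where $v^\circ$ has no term $e^{\alpha t}$. Both parts belong to $\cP$ if $v$ does, and $W_j=1+w(X_j)$. Define
\[
V_j:=2\bigl(\sqrt{W_j}-1\bigr)h_\alpha+X_j^\circ/\sqrt{W_j}\in\cP,
\]
with $V_j:=0$ if $W_j=0$. Note that $V_0=0$. Let $V:=\lim V_j^+$. Then $H=\Phi(V)$, where
\[
\Phi(v):=h_++\bigl((1+w(v)/2)^2-1\bigr)h_\alpha+(1+w(v)/2)v^\circ .
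\]
This is a diffeomorphism from $\{v\in\cP_+:w(v)>-2\}$ onto an open subset of $h_++\cP_+$.

We have $\|\gamma_j\|=O(j)$, and hence $\|D_j\|=O(j)$. Since $Th_\alpha=m^{-1/2}h_\alpha$, it follows that $W_{j+1}-W_j=m^{-j/2}w(\pi_j)$, and that this difference and $W-W_j$ are $O(jm^{-j/2})$. The roots other than $\alpha$ have real part less than $\alpha$, so $\|T^{-j}X_j^\circ\|=O(\kappa^j)$ for some $\kappa<m^{1/2}$. Now
\[
V_{j+1}-V_j=\frac{2(W_{j+1}-W_j)}{\sqrt{W_{j+1}}+\sqrt{W_j}}\,h_\alpha+\frac{T^j\pi_j^\circ}{\sqrt{W_j}}+\bigl(W_{j+1}^{-1/2}-W_j^{-1/2}\bigr)X_{j+1}^\circ .
\]
Therefore, by Lemma \ref{Lcouple},
\[
o_j:=T^{-j}(V_{j+1}-V_j)-\gamma_j^\pi
\]
is exponentially small. It is $\cG_{j+1}$-measurable. The same bounds apply to the identity
\begin{equation}\label{XV}
X_n-X_\infty^+=\sqrt W(V_n-V)+\bigl(\sqrt{W_n}-\sqrt W\bigr)^2h_\alpha+\bigl(\sqrt{W_n}-\sqrt W\bigr)V_n^\circ ,
\end{equation}
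and show that $T^{-n}$ applied to its last two terms is exponentially small.

\emph{Step 2: absorbing the errors.}
By \eqref{span}, there are linear maps $Q_l:\cP\to\cL$ with $\sum_{l=1}^KT^lQ_l=I$. Put
\[
b_j:=\sum_{l=1}^{K\wedge j}Q_lo_{j-l},\qquad\tilde\gamma_j:=\gamma_j+\iota_jb_j .
\]
Thus each error $o_j$ is moved into the next $K$ innovations. The vector $b_j$ is $\cG_j$-measurable and exponentially small, and
\begin{equation}\label{Vn}
V_n=\sum_{j<n}T^j\tilde\gamma_j^\pi+T^n(\text{exponentially small}).
\end{equation}
In particular we have, with no error,
\begin{equation}\label{Vexact}
V=\sum_{j\ge0}T^j(\tilde\gamma_j^\pi)^+ .
\end{equation}
Let $\tilde G^k$ and $\tilde P_k$ be defined by \eqref{Gk} and \eqref{Pk} from the $\tilde\gamma_j$. We use two elementary bounds. If $y_n\in\cP$ is exponentially small, then $(T^ny_n)(t_i)$, with $n=\lfloor t_i\rfloor+1$, is negligible. If $y_j\in\cH_j$ is exponentially small, then $\sum_{j\le t_i}m^{j/2}y_j^\rho(t_i-j)$ is negligible, since $|y_j^\rho(t_i-j)|\le g_i^{-1/2}e^{\theta'(t_i-j)}\|y_j\|$. The second bound applies to $y_j=D_j-\sqrt W\tilde\gamma_j$. Inserting \eqref{XV}--\eqref{Vexact} into \eqref{ZX}, we obtain
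\begin{equation}\label{rep}
Z=H+h_0+\sqrt W\,\bigl(\tilde P_K+\tilde G^K\bigr)+\text{negligible}.
\end{equation}

\emph{Step 3: absolute continuity.}
The law of $(\tilde\gamma_j)_j$, restricted to $\cS$, is absolutely continuous with respect to the law of $(\gamma_j)_j$. To see this, replace $b_j$ by 0 as soon as $\sum_{l\le j}\|b_l\|^2$ exceeds $R$. The resulting shifts are predictable and have bounded sum of squares, so by Girsanov's theorem they give an equivalent law. Now let $R\to\infty$.

Consider for a moment the unshifted vectors. Given $(\gamma_j)_{j\ge K}$, the vector $\sum_jT^j(\gamma_j^\pi)^++P_K$ is a translate of $\sum_{j<K}T^j\gamma_j^\pi$, which by \eqref{span} is a non-degenerate Gaussian vector in $\cP$. Hence, by \eqref{Vexact}, the law of $(V,\tilde P_K,\tilde G^K)$ on $\cS$ is absolutely continuous with respect to
\begin{equation}\label{prod}
\operatorname{Leb}_{\cP_+}\otimes\operatorname{Leb}_{\cP_0}\otimes\operatorname{Law}(G^K).
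\end{equation}
In particular, $H=\Phi(V)$ has a density.

For a fixed trend $y$ with $w(y)>0$, apply Lemma \ref{L01} to the function $x\mapsto F(y,y+h_0+\sqrt{w(y)}\,x)$, and call the constant $c(y)$. Since $W=w(H)$, we get $F(H,Y)=c(H)$ a.s. By Fubini's theorem, the set of triples for which this function differs from its constant is null for \eqref{prod}. So \eqref{rep} gives $F(H,Z)=c(H)$ a.s.\ on $\cS$.
\end{proof}

\section{Smoothing}\label{Ssmooth}

Let $\PP^*:=\PP(\,\cdot\mid\cS)$. A set $A$ of pairs (trend, integer sequence) is a \emph{tail set} if it is measurable and is unaffected by changing finitely many terms of the sequence.

\begin{lem}\label{Lsmooth}
Assume \textup{(A4)}, and let $(x_i)$ be integers with
\begin{equation}\label{small}
\sum_i|x_i|\,g_i^{-1}e^{-\alpha t_i/2}<\infty.
\end{equation}
For every tail set $A$, adding $x$ to the sequence changes neither $\PP^*((H,Z)\in A)$ nor $\PP^*((H,\lfloor Y\rfloor)\in A)$.
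\end{lem}

\begin{proof}
\emph{The branching process.}
We group the individuals into \emph{blocks}. With probability $1/2$, the block of the ancestor is the ancestor alone. Otherwise it consists of everybody born before time $L$. Every child of a member that is not itself a member starts a new block by the same rule. The blocks form a Crump--Mode--Jagers process with the same count $Z$. The life of a block is an equal mixture of $(\Xi,\chi)$ and $(\Xi^L,\chi^L)$.

This process satisfies (A1)--(A3) with the same $\alpha$. Indeed, its intensity dominates $\mu/2$, we have $\E W_L=1$, and Lemma \ref{Lblock} gives the moments. It survives exactly when the original process does. Summing \eqref{H} over the blocks that start before time $j$, telescoping, and letting $j\to\infty$, we see that $H$ is a function of the starting times of the blocks.

The law of $(\Xi^L,\chi^L)$ dominates the law of each of the two copies in (A4) restricted to $\cE$, and hence their average. So we may generate it as follows. With probability $\PP(\cE)$, draw a pair from the coupling conditioned on $\cE$, and choose one of the two by a fair coin. Otherwise, draw from the remaining part of the law. The coins do not affect the starting times.

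Say that the coin of a block starting at time $\tau$ \emph{belongs to} $i$ if $t_i-\tau\in[\sigma,\sigma')$ and $\sigma'-\sigma\le g_i$. Such a coin changes $Z_{t_i}$ by 1 and changes no other observation. Let $B_i$ be the number of coins that belong to $i$. It is the count of the block process at time $t_i$, for a characteristic $\varphi_i\le1$ with $a^{\varphi_i}\ge cg_i^2$, by \eqref{A4}. Lemma \ref{LL2} and the Borel--Cantelli lemma give $\liminf B_ig_i^{-2}e^{-\alpha t_i}>0$ a.s.\ on $\cS$.

Condition on everything except the coins that belong to some $i$. Then $H$ is fixed, and the $Z_{t_i}$ are translates of independent $\operatorname{Bin}(B_i,1/2)$ variables. A unit shift changes $\operatorname{Bin}(B,1/2)$ by at most $B^{-1/2}$ in total variation. So the conditional distance between $(Z_{t_i})_{i\ge n}$ and $(Z_{t_i}+x_i)_{i\ge n}$ is at most $\sum_{i\ge n}|x_i|B_i^{-1/2}$. This tends to 0 by \eqref{small}, which proves the first assertion.

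\emph{The model.}
Take finitely many real numbers $c_i$, with $t_i\ge L$, and put $\Psi(s):=\E(\sum_ic_i\bar\psi(t_i-s))^2$. With $\bar M:=M-h_+$, telescoping gives
\[
\sum_{\tau_x<L}\bar\psi_x(\cdot-\tau_x)=\chi^L+\Xi^L*\bar M-\bar M .
\]
Two copies of a random variable, however coupled, differ in mean square by at most four times the variance. Hence orthogonality and (A4) yield
\begin{align*}
4\int_{[0,L)}\Psi(s+\tau)\,U(d\tau)&\ge\E\Bigl[\Bigl(\sum_ic_i\one_{[\sigma,\sigma')}(t_i-s)\Bigr)^2;\cE\Bigr]\\
&\ge\sum_ic_i^2\,\PP\bigl(\cE,\ t_i-s\in[\sigma,\sigma'),\ \sigma'-\sigma\le g_i\bigr).
\end{align*}
Multiply by $e^{\alpha s}$ and integrate over $s\ge0$. By \eqref{G} and \eqref{A4},
\[
\Var\Bigl(\sum_ic_iG(t_i)\Bigr)\ge c\sum_ic_i^2g_i^2e^{\alpha t_i}.
\]
So, for $t_i\ge L$, the sequence $G(t_i)$ is distributed as a Gaussian sequence plus independent $N(0,cg_i^2e^{\alpha t_i})$ variables. Condition on the former sequence and on $H$. Adding $x_i$ to $Y_{t_i}$ for all $i\ge n$ then costs at most $CW^{-1/2}\sum_{i\ge n}|x_i|g_i^{-1}e^{-\alpha t_i/2}$ in total variation, and this tends to 0.
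\end{proof}

\section{Proof of Theorem \ref{T1}}\label{SpfT1}

Let $k_i:=g_i^2e^{\alpha t_i/2-\sqrt{t_i}}$. Let $\nu_i$ be uniform on $\{0,\dots,\lfloor k_i\rfloor\}$, independent of each other and of everything else. Every value of $\nu=(\nu_i)$ satisfies \eqref{small}. On the other hand, $\sum_i(1+|x_i|)/k_i<\infty$ for every negligible sequence $x$.

Fix a tail set $A$, and define
\[
F(y,x):=\PP\bigl((y,\lfloor x\rfloor+\nu)\in A\bigr).
\]
Shifting $\nu_i$ by an integer $l$ costs at most $|l|/k_i$ in total variation. Hence $F$ is unchanged when a negligible sequence is added to $x$. By Lemma \ref{Lsmooth} and Proposition \ref{Pcoarse},
\begin{equation}\label{agree}
\PP^*\bigl((H,Z)\in A\bigr)=\E^*F(H,Z)=\E^*c(H)=\E^*F(H,Y)=\PP^*\bigl((H,\lfloor Y\rfloor)\in A\bigr).
\end{equation}
Thus the sequences $(H,Z_{t_i})_i$ and $(H,\lfloor Y_{t_i}\rfloor)_i$ have the same law on the tail $\sigma$-field.

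For two random sequences in a Polish space, the following are equivalent \cite{Goldstein}, \cite[Chapter 4]{Thorisson}: their laws agree on the tail $\sigma$-field; the total variation distance between their terms from $n$ onwards tends to 0; they can be coupled so that a.s.\ they agree from some index on. In such a coupling the two trends are equal. To place it on an extension of the original space, sample $G$ from its conditional law given $(H,Z)$. \qed

\medskip
The proof gives a little more. By Kolmogorov's zero--one law for $\nu$, the function $F$ takes only the values 0 and 1, and hence so does $c(H)$, a.s. Applying \eqref{agree} to $A\cap\{y\in B\}$, for Borel sets $B$, we find that
\begin{equation}\label{tail}
\one\{(H,Z)\in A\}=c(H)=\one\{(H,\lfloor Y\rfloor)\in A\}\qquad\PP^*\text{-a.s.}
\end{equation}

\begin{proof}[Proof of Remark \ref{Rstat}]
Without critical roots, $\|\bar\psi(t)\|_2\le Ce^{\theta t}$ for $t\ge0$. Extending the integral in \eqref{G} to all of $\TT$ therefore adds to $G$ an independent Gaussian process of variance $O(e^{2\theta t})$. This is a.s.\ negligible and only increases the covariance, so Proposition \ref{Pcoarse} and Lemma \ref{Lsmooth} remain valid. The new process is $e^{\alpha t/2}$ times a stationary one. On the line $\Re s=\alpha/2$, the two-sided Laplace transform of $M-h_+$ is $\E\widehat\chi/(1-\hmu)$, so Plancherel's theorem gives $f$. The next section uses only the conclusion of Theorem \ref{T1}.
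\end{proof}

\section{Proof of Theorem \ref{T2}}\label{SpfT2}

Assume (B). Then (A4) holds by Example \ref{Econt}, so Theorem \ref{T1} applies to the endpoints of the cells. It remains to find the positions of the births within the cells. Given the genealogy these positions are dependent, and they are not identically distributed. We show that both defects disappear when the identities of the individuals are forgotten.

Label siblings in random order. Let $\mathcal B$ be the $\sigma$-field generated by the family tree and by the cell in which each individual is born. By Lemma \ref{LL2} and the Borel--Cantelli lemma,
\begin{equation}\label{recover}
Z_t-H(t)=O(t^Ce^{\alpha t/2})\quad\text{a.s.\ along }2^{-k}\Z,\text{ for each }k.
\end{equation}
This determines $H$, so $H$ is $\mathcal B$-measurable.

Let $I\subseteq[j,j+1)$, $j\ge1$, be a cell, and let $\Delta=\Delta_j$ be its length. We write $n_I$ for the number of births in $I$, and put
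\[
H(I):=\int_IH',\qquad r_I:=\frac{H'}{H(I)}\ \text{ on }I,\qquad\|\varphi\|_I^2:=\Delta\int_I\varphi^2 .
\]
For an individual $y$ born in $I$, let $p_y$ be the conditional density of $\tau_y$ given $\mathcal B$ and \emph{all other} birth times. Put $\zeta_y:=p_y-1/\Delta$ on $I$. Below, $\sum_I$ is over the cells in $[j,j+1)$, and $y\in I$ means $\tau_y\in I$.

\begin{lem}\label{Lcells}
Let $A_I:=\sum_{y\in I}\zeta_y-\bigl(H'-H(I)/\Delta\bigr)$. For $j\ge2$,
\[
\E\sum_I\Bigl(\sum_{y\in I}\|\zeta_y\|_I^2+\|A_I\|_I^2+\Delta^2\bigl(n_I-H(I)\bigr)^2\Bigr)\le C\Delta^2j^Cm^j .
\]
\end{lem}

\begin{proof}
Let $y'$ be the parent of $y$. The density $p_y$ is proportional to the product of two factors, the densities of the lives of $y'$ and of $y$, viewed as functions of $\tau_y$. Its Fisher information on $I$ is therefore at most the conditional expectation of $(S_{y'}+S_y)^2$.

Let $\phi$ be the function $\sqrt{\Delta p_y}$, with $I$ rescaled to $[0,1]$. Since $\int\phi^2=1$, we have $\sup|\phi-1|\le\|\phi'\|_2$. Hence
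\[
\|\zeta_y\|_I^2=\int(\phi^2-1)^2\le4\|\phi'\|_2^2,
\]
and the right side is $\Delta^2$ times the Fisher information. Consequently, by (B),
\begin{equation}\label{zeta}
\E\sum_I\sum_{y\in I}N_{y'}\|\zeta_y\|_I^2\le2\Delta^2\,\E\sum_{\tau_x<j+1}N_x^2(S_x^2+\E S^2)\le C\Delta^2m^j .
\end{equation}
This bounds the first term.

Let $\dot\mu$ be the density of $\mu$. Integration by parts and the Cauchy--Schwarz inequality give $|\int\varphi'\dot\mu|^2\le\E S^2\int\varphi^2\dot\mu$ for test functions $\varphi$. So $\int(\dot\mu')^2/\dot\mu<\infty$. Since $\dot\mu$ is integrable, it is bounded and H\"older continuous with exponent $1/2$. Put
\[
J(t):=\sum_x\dot\mu(t-\tau_x),\qquad R:=J-H'.
\]
We have $u*\dot\mu=u=h'$, and thus $H^{\dot\mu}=H'$. Apply Lemma \ref{LL2} to $\dot\mu$ and to $\dot\mu-\dot\mu(\cdot-\eps)$. For $t,t'\in[j,j+1)$, this gives
\begin{equation}\label{R}
\E R(t)^2\le Cj^Cm^j,\qquad\E\bigl(R(t)-R(t')\bigr)^2\le C|t-t'|j^Cm^j .
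\end{equation}

The function $\zeta_y\one_{\{y\in I\}}$ depends only on $\tau_{y'}$ and the lives of $y'$ and $y$. By the tower property, its sum over the children $y$ of $x$ has conditional mean, given $\tau_x$, equal to $\dot\mu(\cdot-\tau_x)$ minus the average of this function over $I$. Centre each term first with respect to the life of $y$. Then centre the sum over each group of siblings with respect to the life of their parent. This writes
\[
\sum_{y\in I}\zeta_y-\Bigl(J-\frac1\Delta\int_IJ\Bigr)
\]
as two sums, each with orthogonal terms. By the Cauchy--Schwarz inequality, both have second moment at most $\E\sum_{y\in I}N_{y'}\|\zeta_y\|_I^2$. The displayed function differs from $A_I$ by $R-\Delta^{-1}\int_IR$. So \eqref{zeta} and \eqref{R} bound the second term.

Finally,
\[
n_I-H(I)=\sum_x(\Xi_x-\mu)(I-\tau_x)+\int_IR .
\]
The sum has orthogonal terms, and $\sum_I\Xi_x(I-\tau_x)^2\le N_x^2$. Together with \eqref{R}, this bounds the third term.
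\end{proof}

On $\cS$ we have $H'(t)\sim\alpha aWe^{\alpha t}$ and $H''(t)=O(e^{\alpha t})$. By Lemma \ref{Lcells} and the Borel--Cantelli lemma, a.s.\ on $\cS$ and for all late cells,
\begin{equation}\label{late}
n_I\asymp\Delta m^j,\qquad r_I\ge\frac1{2\Delta},\qquad\|r_I-1/\Delta\|_I=O(\Delta).
\end{equation}
The implied constants, and the time from which \eqref{late} holds, are $\mathcal B$-measurable.

Now condition on $\mathcal B$, and fix $t_n$ beyond that time. List the individuals born after $t_n$ cell by cell, in uniformly random order within each cell. We bound the relative entropy $\mathrm{Ent}_n$ of the resulting sequence of birth times with respect to $\bigotimes_Ir_I^{\otimes n_I}$.

Suppose that we have reached the cell $I$, and that a set $O$ of $k$ of its individuals remains to be listed. Reveal the identities and birth times of all those already listed. By the tower property, the next birth time has as density the conditional expectation of $k^{-1}\sum_{y\in O}p_y$. Relative entropy is convex and is bounded by the $\chi^2$-divergence. So, by \eqref{late}, this step contributes at most
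\[
2\,\E\Bigl(\Bigl\|\frac1k\sum_{y\in O}(p_y-r_I)\Bigr\|_I^2\Bigm|\mathcal B\Bigr)
\]
to the chain rule. The set $O$ is a uniform $k$-subset, independent of the birth times. For any vectors $z_1,\dots,z_l$ in a Hilbert space, the average over a uniform $k$-subset has mean square at most $\|l^{-1}\sum z_i\|^2+(kl)^{-1}\sum\|z_i\|^2$. Summing over $k$ and over all cells after $t_n$, we obtain
\begin{equation}\label{entropy}
\mathrm{Ent}_n\le\sum_{I\text{ after }t_n}\frac2{n_I}\,\E\Bigl(\Bigl\|\sum_{y\in I}(p_y-r_I)\Bigr\|_I^2+(1+\log n_I)\sum_{y\in I}\|p_y-r_I\|_I^2\Bigm|\mathcal B\Bigr).
\end{equation}
Here $p_y-r_I=\zeta_y-(r_I-1/\Delta)$, and
\[
\sum_{y\in I}(p_y-r_I)=A_I-\bigl(n_I-H(I)\bigr)(r_I-1/\Delta).
\]
Let $\Theta_j$ be the random sum in Lemma \ref{Lcells}. By \eqref{late}, the cells in $[j,j+1)$ contribute to \eqref{entropy} at most
\[
O(1)\,\frac j{\Delta_jm^j}\bigl(\E(\Theta_j\mid\mathcal B)+\Delta_j^2m^j\bigr).
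\]
Apart from the factor $O(1)$, this has expectation at most $Cj^C\Delta_j$, which is summable. Hence $\mathrm{Ent}_n\to0$ a.s.\ on $\cS$.

By Pinsker's inequality and bounded convergence, $(H,(Z_t)_{t\ge t_n})$ is thus within $o(1)$, in total variation, of the process obtained from $(H,(Z_{t_i})_{i\ge n})$ by placing the births independently with densities $r_I$. By Theorem \ref{T1}, that process is within $o(1)$ of $(H,(Z^\sharp_t)_{t\ge t_n})$. Apply the coupling theorem quoted in Section \ref{SpfT1} to the sequences whose $i$th terms consist of $H$ and the path on $[t_i,t_{i+1}]$. \qed

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{C1}]
The absolute continuity is part of Proposition \ref{Pcoarse}. By Lemma \ref{LL2} and the Borel--Cantelli lemma, $Z_n-H(n)=O(n^Cm^{n/2})$ a.s. So the tail of $(Z_n)$ determines $(H(n))_n$. Conversely, by \eqref{tail}, a tail event of $(Z_n)$ has indicator $c(H)$. This is the conditional probability of the same event for $(\lfloor Y_n\rfloor)$, and so it depends only on $(H(n))_n$.

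In continuous time, the tail determines $H$ by \eqref{recover}. For the converse, Theorem \ref{T2} lets us replace $Z$ by $Z^\sharp$. Given $H$ and $G$, the cells are filled independently, so a tail event has conditional probability 0 or 1. This conditional probability is a tail function of $(H,\lfloor Y_{t_i}\rfloor)_i$, and hence a function of $H$, by \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Write $\sqrt W\,G=\sqrt{aW}\cdot G/\sqrt a$, and recall that $aW$ is the leading coefficient of $H$. Under either hypothesis, using Remark \ref{Rstat} for the second, the conditional law of $Z^\sharp$ given $H$ is the same for the two processes. By Theorem \ref{T2}, the distance between the paths on $[t,\infty)$ is therefore at most the distance between the trends, plus $o(1)$. It is also at least that distance, since \eqref{recover} recovers both trends from the paths by the same rule.
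\end{proof}

\end{document}
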